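\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A Short Proof of the Undecidability of Network Coding and
Conditional Independence Implication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Li's theorem that network coding, conditional
information inequalities and conditional independence implication are
undecidable. All three results come from one list of functional
dependencies. The proof reads maps directly off the level sets through a
fixed outcome, so no abelian group has to be recovered from the random
variables. An identity between the cyclic shift and the perfect shuffle
removes the need for the word problem for finite groups. The only
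undecidability result we assume is Gurevich's theorem on finite monoids.
\end{abstract}

\begin{IEEEkeywords}
Network coding, index coding, conditional independence, information
inequalities, word problem.
\end{IEEEkeywords}

\section{Introduction}

In network coding \cite{ahlswede}, the nodes of a network forward functions
of what they receive, and the basic question is whether all demands can be
met over some finite alphabet. The conditional independence implication
problem \cite{dawid,geiger} asks whether given conditional independence
statements force a further one. Replacing these statements by linear
inequalities between entropies leads to conditional information
inequalities \cite{zhang}.

Li \cite{li22} proved that all three problems are undecidable. Building on
Herrmann's work on database dependencies \cite{herrmann}, he recovers an
abelian group from seven random variables, forces further variables to
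represent its endomorphisms, and applies Gurevich's theorem on the word
problem for finite monoids \cite{gurevich}. For network coding he adds a
hierarchy of subnetworks. Their equality test requires inverses, so this
part rests on Slobodskoi's deeper theorem on finite groups
\cite{slobodskoi}.

K\"uhne and Yashfe \cite{ky22} independently settled the implication
problem. Their longer argument also starts from Slobodskoi's theorem, and
shows that entropic representability of matroids is undecidable. Recently,
Chen \cite{chen} and Konstantinidis, Li and Mogavero \cite{klm} showed that
even unconditional information inequalities are undecidable, and
\cite{chen} also treats the asymptotic rate of index coding. These stronger
results on inequalities simulate a machine, and need quantitative estimates
for distributions that violate the intended constraints.

In this paper, we prove the theorems of \cite{li22} in full, including the
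versions with disjoint sets of variables and with alphabet size a power of a
fixed integer. There are three simplifications.
\begin{enumerate}
\item Arbitrary maps of a finite set already form a finite monoid, and we
obtain such maps by fixing one outcome (Proposition~\ref{prop:label}). This
replaces the construction of the abelian group and the tests for
endomorphisms.
\item Four extra letters turn the failure of an equation into the existence
of a solution with more than one point (Proposition~\ref{prop:system}).
This replaces Slobodskoi's theorem, the rank estimate and the edge of half
capacity.
\item When every variable is a message, a functional dependency is enforced
by a single receiver (Section~\ref{sec:network}). This replaces all the
subnetworks.
\end{enumerate}

Section~\ref{sec:triangle} relates random variables to maps.
Section~\ref{sec:monoid} carries out the reduction and deduces the results
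on conditional independence and information inequalities.
Section~\ref{sec:network} treats network coding.

\begin{rem}
The encoding of an endomorphism $w$ by $X_i-wX_j$, the composition rule
\eqref{eq:comp}, and the use of the identity to pass between pairs of
indices are taken from \cite{li22}, which follows \cite{herrmann}. They are
also used in \cite{klm}. Our triangle condition is a monoid version of the
partial Dowling geometries of \cite{ky19,ky22}, and \cite{ky22} already
extracts a finite group from random variables in such a configuration.
Reading a level set of a Latin square as a permutation is classical.
\end{rem}

\begin{rem}
Exploiting, in a finite quotient, an element conjugate to its square is an
idea of Higman \cite{higman}. We have not seen the system of
Proposition~\ref{prop:system} elsewhere. Section~\ref{sub:disjoint} is a
shortened form, sufficient here, of the duplication argument in
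\cite[Thm.~4]{li21}, which rests on the double Markov property.
Section~\ref{sec:network} applies the known duality between index codes and
codes with recovery constraints \cite{mazumdar,shanmugam}; see also the
encoding of matroids by index codes in \cite{elrouayheb}. We prove
everything that we use from the works named in these two remarks.
\end{rem}

\subsection*{Notations}

Random variables have finite support, except in Remark~\ref{rem:countable}.
An \emph{outcome} is a point in the support of their joint distribution. We
write $XY$ for the pair $(X,Y)$ and $Y_J$ for $(Y_j)_{j\in J}$. Independence
and conditional independence are written $X\perp Y$ and $X\perp Y\,|\,Z$.
The \emph{functional dependency} $Y\preceq X$ means that $Y$ is a function
of $X$.

The empty word is $e$. A \emph{factor} of a word is a contiguous, possibly
empty, subword. Once each letter is assigned a map $Q\to Q$, a word $w$
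acts on $Q$ by composition, so that $ex=x$ and $(ww')x=w(w'x)$.

\section{The Triangle Condition}\label{sec:triangle}

Call a statement $Y_I\perp Y_J\,|\,Y_K$ \emph{disjoint} if $I,J,K$ are
pairwise disjoint. Our first goal is the following pair of results.

\begin{thm}[Li \cite{li22}]\label{thm:ci}
No algorithm decides, given a finite list of disjoint conditional
independence statements and one further such statement, whether all finite
random variables satisfying the list also satisfy the further statement.
\end{thm}

\begin{cor}[Li \cite{li22}]\label{cor:ineq}
No algorithm decides, given $k$ and rational numbers $\alpha_J,\beta_J$ for
$\emptyset\ne J\subseteq\{1,\ldots,k\}$, whether
\[
\sum_J\alpha_JH(Y_J)\ge0\;\to\;\sum_J\beta_JH(Y_J)\ge0
\]
is true of all finite random variables $Y_1,\ldots,Y_k$. The same holds with
an equality in place of either inequality, or of both.
\end{cor}

The proofs are completed in Section~\ref{sec:monoid}. Here we describe the
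configuration they use. Let $\mathcal W$ be a nonempty finite set of words
that is closed under taking factors. Consider random variables
$X_1,X_2,X_3$, the corners of a triangle, and random variables $U^w_{ij}$ on
its sides, where $w\in\mathcal W$ and $1\le i<j\le3$. The \emph{triangle
condition} consists of the functional dependencies
\begin{gather}
U^w_{ij}\preceq X_iX_j,\qquad X_i\preceq U^w_{ij}X_j,\qquad
X_j\preceq U^e_{ij}X_i,\label{eq:side}\\
U^{ww'}_{13}\preceq U^w_{12}U^{w'}_{23}\qquad(ww'\in\mathcal W),
\label{eq:comp}
\end{gather}
and the independence statements
\begin{equation}
X_1\perp X_2,\qquad X_1X_2\perp X_3,\qquad U^w_{ij}\perp X_j,\qquad
U^e_{ij}\perp X_i,\label{eq:indep}
\end{equation}
for all choices of indices. Since the corners are mutually independent,
every triple of their values occurs in some outcome.

Fix an outcome $\omega$, and write $[Y]$ for the event $\{Y=Y(\omega)\}$. We
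will use the evident rule
\begin{equation}
Y\preceq Y_1\cdots Y_r\quad\Rightarrow\quad
[Y_1]\cap\cdots\cap[Y_r]\subseteq[Y].\label{eq:rule}
\end{equation}

\begin{prop}\label{prop:label}
Under the triangle condition, we can relabel the values of $X_1,X_2,X_3$ so
that they have a common support $Q$, and assign a map $Q\to Q$ to each
letter, in such a way that
\[
[U^w_{ij}]=\{X_i=wX_j\}\qquad\text{for all }w\in\mathcal W,\ i<j.
\]
\end{prop}

\begin{IEEEproof}
Let $U=U^w_{ij}$. Since $U\perp X_j$, each value $x$ of $X_j$ occurs in some
outcome in $[U]$. Since $X_i\preceq UX_j$, the value of $X_i$ in such an
outcome depends only on $x$. Call it $f^w_{ij}(x)$. Since
$U\preceq X_iX_j$, every outcome with $(X_i,X_j)=(f^w_{ij}(x),x)$ lies in
$[U]$. Hence
\[
[U^w_{ij}]=\{X_i=f^w_{ij}(X_j)\}.
\]
For $w=e$ the same argument applies with $X_i$ and $X_j$ exchanged, so
$f^e_{ij}$ is a bijection. Let $Q$ be the support of $X_3$. Relabel $X_2$,
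and then $X_1$, so that $f^e_{23}$ and $f^e_{12}$ are the identity on $Q$.

Let $ww'\in\mathcal W$ and $x\in Q$. Take an outcome with $X_3=x$,
$X_2=f^{w'}_{23}(x)$ and $X_1=f^w_{12}(X_2)$. It lies in
$[U^w_{12}]\cap[U^{w'}_{23}]$, and hence in $[U^{ww'}_{13}]$ by
\eqref{eq:comp} and \eqref{eq:rule}. Therefore
\[
f^{ww'}_{13}=f^w_{12}\circ f^{w'}_{23}.
\]
Taking either word to be empty shows that $f^w_{12}=f^w_{13}=f^w_{23}$ for
all $w\in\mathcal W$. Denote this map by $f^w$. Then
$f^{ww'}=f^w\circ f^{w'}$, so $f^w$ is the composition of the maps of the
letters of $w$.
\end{IEEEproof}

In the opposite direction we only need endomorphisms.

\begin{prop}\label{prop:linear}
Let the letters act by endomorphisms on a finite abelian group $A$. Let
$X_1,X_2,X_3$ be independent and uniform on $A$, and let
$U^w_{ij}=X_i-wX_j$. Then the triangle condition holds.
\end{prop}

\begin{IEEEproof}
The dependencies \eqref{eq:side} are immediate, and \eqref{eq:comp} follows
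from $U^{ww'}_{13}=U^w_{12}+wU^{w'}_{23}$. For \eqref{eq:indep}, note that
$U^w_{ij}$ is uniform given $X_j$, and $U^e_{ij}$ is uniform given $X_i$.
\end{IEEEproof}

\section{Reduction from the Word Problem}\label{sec:monoid}

\subsection{The Word Problem and the Perfect Shuffle}

An instance of the uniform word problem is an implication
\begin{equation}
r_1=r'_1\;\wedge\;\cdots\;\wedge\;r_l=r'_l\;\to\;u=v\label{eq:word}
\end{equation}
between equations of words. Call it \emph{valid} if it is true whenever the
letters are assigned elements of a finite monoid. Gurevich \cite{gurevich}
proved that validity is undecidable.\footnote{For nonempty words, validity
in finite semigroups and in finite monoids coincide, since an identity can
be adjoined to any semigroup.} Fix an instance for the rest of the paper,
and discard any equation in which $r_i$ and $r'_i$ are the same word.

Introduce four new letters $a,b,s,t$. A \emph{solution} on a set $Q$ is an
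assignment of maps $Q\to Q$ to the old and new letters such that:
\begin{enumerate}
\item[(S1)] $r_i=r'_i$ for all $i$, $\;ts=e\;$ and $\;a^2b=ba^2$, as maps;
\item[(S2)] every $x\in Q$ with $ux=vx$ satisfies $tax=a^2tx$;
\item[(S3)] at most one $x\in Q$ satisfies $abx=bax$.
\end{enumerate}

\begin{prop}\label{prop:system}
If \eqref{eq:word} is valid, then a solution on a finite set $Q$ has
$|Q|\le1$. If \eqref{eq:word} is not valid, then there is $m\ge1$ such that,
for every integer $c\ge2$, there is a solution on $\mathbb Z_c^m$ consisting
of endomorphisms.
\end{prop}

\begin{IEEEproof}
Suppose that \eqref{eq:word} is valid, and take a solution on a finite set
$Q$. The maps $Q\to Q$ form a finite monoid, so $u=v$ as maps, and
$ta=a^2t$ by (S2). By induction, $t^da=a^{2^d}t^d$ for all $d\ge1$. Since
$ts=e$ and $Q$ is finite, $t$ is a permutation. Taking $d$ to be its order
gives $a=a^{2^d}$. Thus $a$ is a power of $a^2$, and so commutes with $b$.
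Now (S3) gives $|Q|\le1$.

Suppose instead that \eqref{eq:word} fails for an assignment in a finite
monoid $\mathcal M$. Embedding $\mathcal M$ in its product with a
two-element monoid, we may assume that it has even order $m=2n\ge4$. Let $A$
be the group of functions $x:\mathcal M\to\mathbb Z_c$, and let
$g\in\mathcal M$ act on $A$ by $(gx)(h)=x(hg)$. This is a monoid action by
endomorphisms, so $r_i=r'_i$ as maps of $A$. List the elements of
$\mathcal M$ with the value of $u$ in position $1$ and the value of $v$ in
position $n+1$, and accordingly write $x=(x_1,\ldots,x_{2n})$. Evaluating at
the identity of $\mathcal M$ shows that
\begin{equation}
ux=vx\quad\Rightarrow\quad x_1=x_{n+1}.\label{eq:agree}
\end{equation}
Define a cyclic shift, a projection and a perfect shuffle by
\begin{align*}
ax&=(x_2,x_3,\ldots,x_{2n},x_1),\\
bx&=(x_1,0,x_3,0,\ldots,x_{2n-1},0),\\
tx&=(x_1,x_{n+1},x_2,x_{n+2},\ldots,x_n,x_{2n}),
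\end{align*}
and let $s=t^{-1}$. Since $a^2$ preserves the parity of positions, it
commutes with $b$, and (S1) holds. Next,
\begin{align*}
tax&=(x_2,x_{n+2},\ldots,x_n,x_{2n},\;x_{n+1},x_1),\\
a^2tx&=(x_2,x_{n+2},\ldots,x_n,x_{2n},\;x_1,x_{n+1}),
\end{align*}
so (S2) follows from \eqref{eq:agree}. Finally,
$abx=(0,x_3,\ldots,0,x_1)$ and $bax=(x_2,0,\ldots,x_{2n},0)$ are equal only
for $x=0$, which gives (S3).
\end{IEEEproof}

\subsection{Representing Solutions as Random Variables}

Let $\mathcal W$ be the set of factors of the words appearing in
(S1)--(S3). To the triangle condition we add the dependencies
\begin{align}
U^{w'}_{12}&\preceq U^w_{12}\qquad\text{for each equation $w=w'$ in (S1)},
\label{eq:d1}\\
U^{aat}_{23}&\preceq U^u_{13}U^v_{13}U^{ta}_{23},\label{eq:d2}\\
X_2&\preceq U^{ab}_{12}U^{ba}_{12}.\label{eq:d3}
\end{align}
List all $N=3+3|\mathcal W|$ variables as $Y_1,\ldots,Y_N$, with $Y_i=X_i$
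for $i\le3$. Let $\mathcal F$ be the set of dependencies \eqref{eq:side},
\eqref{eq:comp} and \eqref{eq:d1}--\eqref{eq:d3}. It is computable from
\eqref{eq:word}, and each of its members has the form $Y_k\preceq Y_J$ with
$k\notin J$. All the undecidability results will follow from the next
proposition.

\begin{prop}\label{prop:key}
The following hold.
\begin{enumerate}
\item If \eqref{eq:word} is valid, then $\mathcal F$ and \eqref{eq:indep}
force $Y_2$ to be constant.
\item If \eqref{eq:word} is not valid, then for every $c\ge2$ there are
$A=\mathbb Z_c^m$, with $m\ge1$, and a subgroup $C\subseteq A^N$ of order
$|A|^3$, such that a uniform element $(Y_1,\ldots,Y_N)$ of $C$ satisfies
$\mathcal F$ and \eqref{eq:indep}, and $Y_2$ is not constant.
\end{enumerate}
\end{prop}

\begin{IEEEproof}
For the first part, apply Proposition~\ref{prop:label}. By
Proposition~\ref{prop:system}, it suffices to show that the resulting maps
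are a solution on $Q$. Let $x\in Q$. Each condition is one application of
\eqref{eq:rule}.
\begin{itemize}
\item For an equation $w=w'$ in (S1), apply \eqref{eq:d1} to an outcome with
$(X_1,X_2)=(wx,x)$. This gives $wx=w'x$.
\item If $ux=vx$, apply \eqref{eq:d2} to an outcome with
$(X_1,X_2,X_3)=(ux,tax,x)$. This gives $tax=a^2tx$.
\item If $abx=bax$, apply \eqref{eq:d3} to an outcome with
$(X_1,X_2)=(abx,x)$. This gives $x=X_2(\omega)$.
\end{itemize}

For the second part, take the solution on $A$ from
Proposition~\ref{prop:system} and the variables from
Proposition~\ref{prop:linear}. The map
$(X_1,X_2,X_3)\mapsto(Y_1,\ldots,Y_N)$ is an injective homomorphism
$A^3\to A^N$. Let $C$ be its image. Only \eqref{eq:d1}--\eqref{eq:d3} remain
to be checked. By taking differences, $Y_k\preceq Y_J$ holds if and only if
$Y_J=0$ implies $Y_k=0$ on $C$. The two sides of \eqref{eq:d1} are equal. If
the right side of \eqref{eq:d2} vanishes, then $uX_3=X_1=vX_3$ and
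$X_2=taX_3$, so $X_2=a^2tX_3$ by (S2). If the right side of \eqref{eq:d3}
vanishes, then $abX_2=X_1=baX_2$. Since $ab$ and $ba$ also agree at $0$,
(S3) gives $X_2=0$.
\end{IEEEproof}

\subsection{Passing to Disjoint Statements}\label{sub:disjoint}

The dependency $Y_k\preceq Y_J$ is the statement $Y_k\perp Y_k\,|\,Y_J$,
which is not disjoint. To avoid the repetition, give each $Y_k$ a partner
$Y'_k$. Let $R_k$ be the tuple of the $2N-2$ variables other than $Y_k$ and
$Y'_k$. As hypotheses, take \eqref{eq:indep} together with
\begin{align}
&Y_k\perp R_k\,|\,Y'_k,\qquad Y'_k\perp R_k\,|\,Y_k
&&\text{for }k=1,\ldots,N,\label{eq:twin}\\
&Y_k\perp Y'_k\,|\,Y_J
&&\text{for each }Y_k\preceq Y_J\text{ in }\mathcal F.\label{eq:fd}
\end{align}
As the conclusion, take $Y_2\perp R_2$. All these statements are disjoint.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ci}]
We show that the hypotheses imply the conclusion if and only if
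\eqref{eq:word} is valid. If it is not valid, take the variables in
Proposition~\ref{prop:key}.2 and put $Y'_k=Y_k$. The hypotheses hold. By
\eqref{eq:d3}, $Y_2$ is a nonconstant function of $R_2$, so the conclusion
fails.

Now suppose that \eqref{eq:word} is valid and the hypotheses hold. Let $Z_k$
be the conditional distribution of $R_k$ given $Y_kY'_k$, regarded as a
random variable. By \eqref{eq:twin}, it is also the conditional distribution
of $R_k$ given $Y_k$ alone, and given $Y'_k$ alone. Hence
\begin{equation}
Z_k\preceq Y_k,\qquad Z_k\preceq Y'_k,\qquad Y_k\perp R_k\,|\,Z_k.
\label{eq:z}
\end{equation}
In particular, $Z_1,\ldots,Z_N$ inherit \eqref{eq:indep} from
$Y_1,\ldots,Y_N$.

They also satisfy $\mathcal F$. Indeed, \eqref{eq:fd} and \eqref{eq:z} give
$Z_k\perp Z_k\,|\,Y_J$, that is, $Z_k\preceq Y_J$. We replace $Y_j$ by $Z_j$
for one $j\in J$ at a time. Suppose that $Z_k\preceq Y_jT$, where $T$
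consists of variables $Y_i$ or $Z_i$ with $i\ne j$. Since $k\ne j$, the pair
$Z_kT$ is a function of $R_j$. Thus $Y_j\perp Z_kT\,|\,Z_j$ by \eqref{eq:z},
and
\[
H(Z_k\,|\,Z_jT)=H(Z_k\,|\,Y_jZ_jT)=0.
\]
After $|J|$ steps we reach $Z_k\preceq Z_J$.

By Proposition~\ref{prop:key}.1, $Z_2$ is constant, so \eqref{eq:z} gives
$Y_2\perp R_2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:ineq}]
Let the first linear form be minus the sum of the conditional mutual
informations of the hypotheses above, and let the second be $-I(Y_2;R_2)$.
Neither form is ever positive, and each vanishes exactly when the
corresponding statements hold.
\end{IEEEproof}

\begin{rem}\label{rem:countable}
As in \cite{li22}, countable supports may be allowed, with finite entropies
in Corollary~\ref{cor:ineq}. We used finite supports only to know that the
set $Q$ in Proposition~\ref{prop:label} is finite, and this is automatic.
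For $x\in Q$, the events $\{X_1=x\}\cap\{X_2=x\}$ and
$[U^e_{12}]\cap\{X_2=x\}$ coincide. By \eqref{eq:indep},
$\mathbb P(X_1=x)=\mathbb P([U^e_{12}])$, a positive number that does not
depend on $x$.
\end{rem}

\section{Network Coding}\label{sec:network}

We work in the model of \cite{li22}. A \emph{network} is a finite directed
acyclic multigraph with a finite list of messages, in which each node holds
some of the messages and demands some of them. In a code over an alphabet of
size $q$, the messages are independent uniform symbols. Each edge carries
one symbol, which is a function of the messages held by its tail and the
symbols entering its tail. The network is \emph{solvable with alphabet size
$q$} if some code lets every node compute its demands, without error, from
what it holds and receives.

\begin{thm}[Li \cite{li22}]\label{thm:net}
No algorithm decides whether a given network is solvable with some alphabet
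size $q\ge2$. For each fixed integer $c\ge2$, the same is true when $q$ is
restricted to the powers $c^m$, $m\ge1$.
\end{thm}

Our network has messages $M_1,\ldots,M_N$ and the following nodes.
\begin{itemize}
\item An \emph{encoder} holds all the messages and demands nothing.
\item A \emph{relay} holds and demands nothing, and has $N-3$ incoming edges
from the encoder.
\item For each dependency $Y_k\preceq Y_J$ in $\mathcal F$, a
\emph{receiver} holds $M_J$, demands $M_k$, and has $N-3$ incoming edges
from the relay.
\end{itemize}
Both assertions of Theorem~\ref{thm:net} follow from Gurevich's theorem and
the next proposition.

\begin{prop}\label{prop:net}
If \eqref{eq:word} is not valid, then for every $c\ge2$ this network is
solvable with some alphabet size $c^m$, $m\ge1$. Conversely, if it is
solvable with some alphabet size $q\ge2$, then \eqref{eq:word} is not valid.
\end{prop}

\begin{IEEEproof}
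Suppose that \eqref{eq:word} is not valid. Take $A$ and $C$ from
Proposition~\ref{prop:key}.2, and use $A$ as the alphabet. There are
$|A|^{N-3}$ cosets of $C$ in $A^N$. The encoder sends the coset of the
message vector, and the relay forwards it. If two vectors in one coset agree
on $J$, their difference is an element of $C$ that vanishes on $J$. For
$Y_k\preceq Y_J$ in $\mathcal F$, this element also vanishes at $k$. Hence
every receiver can decode.

Conversely, take a code meeting all demands over an alphabet $Q$ of size
$q\ge2$. The encoder maps $q^N$ message vectors to at most $q^{N-3}$
outputs, so some output is shared by a set $C$ of at least $q^3$ vectors.
On $C$, all symbols leaving the relay are constant, so each receiver
computes $M_k$ from $M_J$ alone. Thus a uniform element $(Y_1,\ldots,Y_N)$
of $C$ satisfies $\mathcal F$.

We obtain \eqref{eq:indep} by counting. By \eqref{eq:side}, the coordinates
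$X_1,X_2,X_3$ determine all the others. Hence $|C|=q^3$, and
$(X_1,X_2,X_3)$ is uniform on $Q^3$. Again by \eqref{eq:side}, the pairs
$(X_i,X_j)$ and $(U^w_{ij},X_j)$ determine each other. The latter pair is
therefore uniform on $q^2$ values, that is, on all of $Q^2$, and so
$U^w_{ij}\perp X_j$. The same argument gives $U^e_{ij}\perp X_i$. Since
$Y_2$ is not constant, Proposition~\ref{prop:key}.1 shows that
\eqref{eq:word} is not valid.
\end{IEEEproof}

The network is an index coding instance with a broadcast of $N-3$ symbols,
so the undecidability of index coding needs no further reduction. We also
recover the consequence for alphabet sizes.

\begin{cor}[Li \cite{li22}]
There is no computable function $f$ such that every solvable network with at
most $n$ nodes, edges and messages is solvable with some alphabet size $q$
satisfying $2\le q\le f(n)$.
\end{cor}

\begin{IEEEproof}
Given such an $f$, trying the finitely many codes with $q\le f(n)$ would
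decide solvability, contrary to Theorem~\ref{thm:net}.
\end{IEEEproof}

\end{document}
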